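\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}

\title[Tensor products and invariant basis number]{Tensor products of algebras with invariant basis number}
\author{Claude}
\date{Autonomous unpublished manuscript}

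\begin{abstract}
We prove that the invariant basis number property (IBN) is not stable under tensor products. Over every field which is not algebraic over a finite field, we construct a finitely presented algebra $A$ with IBN such that all nonzero finitely generated free $A\otimes A$-modules are isomorphic. The same happens with $A\otimes A^\op$, and with $A\otimes D$ for a suitable division algebra $D$. These examples come from a family of algebras whose tensor products have module types given by the orders of Steinberg symbols. Over the remaining fields, we show that stability of IBN would imply the conjectures of Parshin and Beilinson. As applications, we show that IBN does not pass to differential polynomial rings and that it can be lost for the first time at any prescribed tensor power.
\end{abstract}

\maketitle

\section{Introduction}
A ring $\Lambda$ has {\em invariant basis number (=IBN)} if an isomorphism of right modules $\Lambda^r\simeq\Lambda^s$ forces $r=s$. Equivalently, the class $[\Lambda]\in K_0(\Lambda)$ has infinite order. The systematic study of this property goes back to Leavitt \cite{Leavitt} and Cohn \cite{Cohn-IBN}. An isomorphism $\Lambda^r\simeq\Lambda^s$ is just a pair of mutually inverse rectangular matrices. Hence:
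\begin{itemize}
\item[(i)] If there is a homomorphism $\Lambda\to\Lambda'$ and $\Lambda'$ has IBN, then $\Lambda$ has IBN;
\item[(ii)] A matrix ring $M_n(\Lambda)$ has IBN if and only if $\Lambda$ has IBN;
\item[(iii)] An isomorphism $\Lambda^r\simeq\Lambda^s$ over a filtered colimit $\Lambda=\mathrm{colim}_j\Lambda_j$ is already defined over some $\Lambda_j$.
\end{itemize}
Let $k$ be a field and $A,B$ two $k$-algebras. By (i), if $A\otimes_k B$ has IBN, then so do $A$ and $B$. To the best of our knowledge, the converse has remained open.
\begin{question}
Does the tensor product of two $k$-algebras with IBN have IBN?
\end{question}
Let us say that $B$ {\em preserves IBN} if $A\otimes_kB$ has IBN whenever $A$ has IBN. The following examples will accompany us throughout.
\begin{example}[Algebras with a matrix representation]\label{ex:matrix}
Suppose that there is a homomorphism $B\to M_n(F)$, with $F\neq0$ commutative. Then $B$ preserves IBN. Indeed, if $A\otimes_kB$ lacks IBN, then by (i)-(iii) so does $A\otimes_kF_0$ for some finitely generated subalgebra $F_0\subset F$. By the Nullstellensatz, $F_0$ maps to a matrix algebra $M_d(k)$. Hence $M_d(A)$, and therefore $A$, lacks IBN. This covers all nonzero commutative algebras, all group algebras and all enveloping algebras.
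\end{example}
\begin{example}[Quantum tori]\label{ex:torus}
Given $q\in k^\times$, let $T_q$ be the algebra generated by two invertible elements $X,Y$ subject to $YX=qXY$. It embeds in the division algebra of skew Laurent series $D_q:=k((X))((Y;\sigma))$, where $\sigma(X)=qX$. When $q$ is a root of unity of order $n$, $T_q$ has an $n$-dimensional representation, and so it preserves IBN.
\end{example}
\begin{example}[Weyl algebra]\label{ex:Weyl}
Let $W:=k\langle x,y\rangle/(yx-xy-1)$. In characteristic $p>0$, this algebra acts on $k[x]/(x^p)$, and so it preserves IBN.
\end{example}
In this article we answer the Question in the negative, using the multiplicative structure of algebraic $K$-theory and of its ${\bf A}^1$-homotopy invariant version.

\section{Statement of results}
\begin{theorem}\label{thm:main}
Let $k$ be a field which is not algebraic over a finite field. There exist a finitely presented $k$-algebra $A$ with IBN and a division $k$-algebra $D$ such that each of the three algebras
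$$\Lambda=A\otimes_kA\,,\qquad \Lambda=A\otimes_kA^\op\,,\qquad \Lambda=A\otimes_kD$$
satisfies $\Lambda\simeq\Lambda^2$ as right $\Lambda$-modules.
\end{theorem}
Theorem~\ref{thm:main} comes from an exact computation. Given $a_1,\ldots,a_n\in k^\times$, let $\{a_1,\ldots,a_n\}\in K_n(k)$ be their Steinberg symbol, i.e.\ their product in $K_\ast(k)$.
\begin{theorem}\label{thm:symbols}
Let $k$ be any field. There exists a family of $k$-algebras $\{A_a\}_{a\in k^\times}$ with the following property. Let $n,r,s\geq1$, let $B$ be a right noetherian $k$-algebra of finite global dimension, and let $\Lambda:=A_{a_1}\otimes_k\cdots\otimes_kA_{a_n}\otimes_kB$. Then
$$\Lambda^r\simeq\Lambda^s\quad\Longleftrightarrow\quad(r-s)\,\{a_1,\ldots,a_n\}=0\ \text{ in }\ K_n(B)\,.$$
The implication $\Leftarrow$ holds for every $k$-algebra $B$.
\end{theorem}
For instance, $A_a$ has IBN exactly when $a$ is not a root of unity, whereas by the Steinberg relation $A_a\otimes_kA_{1-a}$ never has IBN. In characteristic zero, Theorem~\ref{thm:symbols} has an additive counterpart. By the {\em trace} of a square matrix over a ring we mean the sum of its diagonal entries.
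\begin{theorem}\label{thm:trace}
Let $k$ be a field of characteristic zero. There exists a $k$-algebra $A_+$ with IBN such that, for every $k$-algebra $B$, the following conditions on $\Lambda:=A_+\otimes_kB$ are equivalent:
\begin{itemize}
\item[(a)] $\Lambda$ does not have IBN;
\item[(b)] $\Lambda\simeq\Lambda^2$;
\item[(c)] Some nilpotent matrix over $B$ has trace $1$.
\end{itemize}
\end{theorem}
We do not settle the Question over the fields excluded from Theorem~\ref{thm:main}. However, a positive answer over such a field would contain two central conjectures on algebraic cycles, for which we refer to Kahn's survey \cite{Kahn}.
\begin{theorem}\label{thm:finite}
Let $k$ be algebraic over a finite field. Assume that the tensor product of any two $k$-algebras with IBN has IBN. Then, for every smooth projective $k$-scheme $X$, the following holds:
\begin{itemize}
\item[(a)] {\em (Parshin's conjecture)} $K_i(X)_\bbQ=0$ for every $i>0$;
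\item[(b)] {\em (Beilinson's conjecture)} Rational and numerical equivalence agree on algebraic cycles on $X$ with $\bbQ$-coefficients.
\end{itemize}
\end{theorem}
\begin{remark}[Related work]
Bergman's universal constructions \cite{Bergman} allow one to prescribe the projective modules of a single algebra, but they do not control its tensor products. To gain this control we adapt arguments of Cuntz \cite{Cuntz} and Pimsner \cite{Pimsner} from $C^\ast$-algebra theory; see also Corti\~nas--Montero \cite{CM}. The fact that a nonzero class can have a vanishing external power is familiar from the work of Voevodsky \cite{Voevodsky} and Voisin \cite{Voisin} on algebraic cycles, and tensor products were used to annihilate Grothendieck groups by Gorchinskiy--Orlov \cite{GO}. Rowen--Saltman \cite{RS} showed that the tensor product of two division algebras over an algebraically closed field need not be a domain. Our method does not decide whether the tensor product of two division algebras always has IBN.
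\end{remark}

\section{Applications}
Our first application shows that Examples~\ref{ex:torus}-\ref{ex:Weyl} are sharp.
\begin{corollary}\label{cor:preserve}
\begin{itemize}
\item[(a)] $T_q$ preserves IBN if and only if $q$ is a root of unity.
\item[(b)] $W$ preserves IBN if and only if $\mathrm{char}(k)>0$.
\item[(c)] When $\mathrm{char}(k)=0$, there exist a $k$-algebra $S$ with IBN and a locally nilpotent derivation $\delta$ of $S$ such that the differential polynomial ring $S[y;\delta]$ does not have IBN.
\end{itemize}
\end{corollary}
Next, we vary the division algebra and the number of factors.
\begin{corollary}\label{cor:types}
Let $a\in k^\times$ be of infinite order, $d\geq1$, and $\Lambda:=A_a\otimes_kD_{a^d}$. For $r,s\geq1$, we have $\Lambda^r\simeq\Lambda^s$ if and only if $r\equiv s \pmod d$.
\end{corollary}
\begin{corollary}\label{cor:powers}
Let $n\geq1$, and assume that $k$ has transcendence degree $\geq n$ over its prime field (e.g.\ $k=\mathbb{R}$ or $\mathbb{C}$). There exists a finitely presented $k$-algebra $A$ such that $A^{\otimes m}$ has IBN if and only if $m\leq n$.
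\end{corollary}
Recall that a nonzero ring is an {\em $m$-fir} if every right ideal with at most $m$ generators is free of unique rank. The $1$-firs are the domains, and a ring which is an $m$-fir for every $m$ embeds in a division ring; see \cite{Cohn-book}.
\begin{corollary}\label{cor:fir}
Let $k$ and $D$ be as in Theorem~\ref{thm:main}. For every $m\geq1$, there exists a finitely presented $k$-algebra $A$ which is an $m$-fir with IBN and such that none of $A\otimes_kA$, $A\otimes_kA^\op$, $A\otimes_kD$ has IBN.
\end{corollary}

\subsection*{Notations}
From now on $k$ is a field and $\otimes:=\otimes_k$. Algebras are associative unital $k$-algebras, and homomorphisms are unital unless stated otherwise. Modules are right modules, and ``projective'' means ``finitely generated projective''. Given classes $x\in K_i(R)$ and $y\in K_j(S)$, we write $x\cdot y\in K_{i+j}(R\otimes S)$ for their external product. In particular, $x\cdot[S]$ is the image of $x$ under $R\to R\otimes S$.

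\section{Properly infinite algebras}\label{sec:infinite}
In this section we turn an arbitrary $K_0$-class into the class of a free module of rank one, compatibly with all tensor products. Consider the {\em Cohn algebra}
$$C:=k\langle s_1,s_2,t_1,t_2\rangle/(t_is_j-\delta_{ij})\,.$$
An algebra $S$ is called {\em properly infinite} if it receives a homomorphism from $C$. Equivalently, $S^2$ is a direct summand of the module $S$. The next lemma is an algebraic form of an argument of Cuntz \cite{Cuntz}.
\begin{lemma}\label{lem:Cuntz}
Let $S$ be a properly infinite algebra. Call a projective $S$-module {\em large} if it has $S$ as a direct summand.
\begin{itemize}
\item[(a)] Every element of $K_0(S)$ is the class of a large module.
\item[(b)] Two large modules with the same class in $K_0(S)$ are isomorphic.
\item[(c)] If $P$ is large, then $\End_S(P)$ is properly infinite.
\end{itemize}
\end{lemma}
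\begin{proof}
Write $S\simeq S^2\oplus M$ and set $Z:=S\oplus M$. Then $Z$ is large and $S\oplus Z\simeq S$. Consequently, $[Z]=0$ and $P\oplus Z\simeq P$ for every large $P$. By induction, each $S^n$ is a direct summand of $S$. Hence, every projective module is a direct summand of every large module. Applied to $P^2$ and $P$, this proves (c).

Given a class $[P_1]-[P_2]$, choose $P_3$ with $P_2\oplus P_3\simeq Z$. The module $P_1\oplus P_3\oplus Z$ is large and has class $[P_1]-[P_2]$. This proves (a).

Finally, let $P,Q$ be large with $P\oplus L\simeq Q\oplus L$ for some projective $L$. Since $L$ is a direct summand of $Z$, we obtain $P\simeq P\oplus Z\simeq Q\oplus Z\simeq Q$. This proves (b).
\end{proof}
\begin{lemma}\label{lem:Fock}
For every algebra $R$, the map $K_0(R)\to K_0(R\otimes C)$ is injective.
\end{lemma}
\begin{proof}
We construct a retraction out of the pair of Fock representations used in \cite{Cuntz,Pimsner}. Let $V$ be the vector space with basis the words in two letters $w_1,w_2$. Let $\Gamma\subset\End_k(V)$ be the algebra of matrices with finitely many nonzero entries in each row and each column, $M_\infty\subset\Gamma$ the ideal of matrices with finitely many nonzero entries, and $v\in M_\infty$ the projection onto the empty word.

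Define $\pi:C\to\Gamma$ as follows: $\pi(s_i)$ adds the letter $w_i$ on the left, while $\pi(t_i)$ erases an initial letter $w_i$ and annihilates the words which do not begin with $w_i$. Since $v\pi(s_i)=0=\pi(t_i)v$, the assignments
$$\pi'(1):=1-v\,,\qquad\pi'(s_i):=\pi(s_i)(1-v)\,,\qquad\pi'(t_i):=(1-v)\pi(t_i)$$
define a homomorphism $\pi':C\to(1-v)\Gamma(1-v)$. It agrees with $\pi$ modulo $M_\infty$. We thus obtain a non-unital homomorphism
$$(\pi,\pi'):C\longrightarrow\Theta:=\{(f,g)\in\Gamma\times\Gamma\,|\,f-g\in M_\infty\}\,.$$
The second projection $\Theta\to\Gamma$ has kernel $M_\infty\times0$ and is split by the diagonal. By split exactness and matrix stability of $K_0$, we have
$$K_0(R\otimes\Theta)\simeq K_0(R\otimes M_\infty)\oplus K_0(R\otimes\Gamma)\simeq K_0(R)\oplus K_0(R\otimes\Gamma)\,.$$
Here, the first summand is embedded by $r\mapsto r\otimes(v,0)$ and the second one by the diagonal. Now, $(\pi,\pi')(1)$ is the sum of the orthogonal idempotents $(v,0)$ and $(1-v,1-v)$. Therefore, the composition $K_0(R)\to K_0(R\otimes C)\to K_0(R\otimes\Theta)\to K_0(R)$ is the identity.
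\end{proof}
\begin{definition}
Let $R$ be an algebra and $x\in K_0(R)$. A {\em realization} of $x$ is an algebra of the form $\End_{R\otimes C}(P)$, with $P$ a large $(R\otimes C)$-module of class $x\cdot[C]$.
\end{definition}
By Lemma~\ref{lem:Cuntz}, realizations exist, are unique up to isomorphism, and are properly infinite.
\begin{proposition}\label{prop:realization}
Let $A_1,\ldots,A_n$, with $n\geq1$, be realizations of classes $x_i\in K_0(R_i)$. Let $B$ be any algebra and $\Lambda:=A_1\otimes\cdots\otimes A_n\otimes B$. For $r,s\geq1$, we have
$$\Lambda^r\simeq\Lambda^s\quad\Longleftrightarrow\quad(r-s)\,x_1\cdots x_n\cdot[B]=0\ \text{ in }\ K_0(R_1\otimes\cdots\otimes R_n\otimes B)\,.$$
In particular, the realization of $x$ has IBN if and only if $x$ has infinite order.
\end{proposition}
\begin{proof}
Write $A_i=\End_{R_i\otimes C}(P_i)$ and $R:=R_1\otimes\cdots\otimes R_n\otimes B$. The module $P:=P_1\otimes\cdots\otimes P_n\otimes B$ is a projective generator over $R\otimes C^{\otimes n}$, with endomorphism algebra $\Lambda$. The associated Morita isomorphism $K_0(\Lambda)\simeq K_0(R\otimes C^{\otimes n})$ sends $[\Lambda]$ to $[P]$. The class $[P]$ is the image of $x_1\cdots x_n\cdot[B]$ under $K_0(R)\to K_0(R\otimes C^{\otimes n})$, and this map is injective by $n$ applications of Lemma~\ref{lem:Fock}. Hence, the right-hand condition is equivalent to $[\Lambda^r]=[\Lambda^s]$.

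The algebra $\Lambda$ is properly infinite because $A_1$ is, and the modules $\Lambda^r,\Lambda^s$ are large. We conclude by Lemma~\ref{lem:Cuntz}(b).
\end{proof}
\begin{remark}[Opposite algebras]\label{rk:op}
Let $R$ be commutative, and let $x\mapsto x^\vee$ be the involution of $K_0(R)$ given by duality of projective modules. If $A=\End_{R\otimes C}(P)$ realizes $x$, then $A^\op$ realizes $x^\vee$. Indeed, $A^\op$ is the endomorphism algebra of the dual of $P$. This dual is a large module over $(R\otimes C)^\op=R\otimes C^\op$ of class $x^\vee\cdot[C^\op]$, and $s_i\leftrightarrow t_i$ defines an isomorphism $C^\op\simeq C$.
\end{remark}

\section{Homotopy $K$-theory}\label{sec:KH}
Let $K(R)$ be the nonconnective $K$-theory spectrum of an algebra $R$. Weibel's homotopy $K$-theory \cite{Weibel-KH} is defined by
$$KH(R):=\hocolim_{[n]\in\Delta^\op}K\big(R[t_0,\ldots,t_n]/(t_0+\cdots+t_n-1)\big)\,.$$
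It receives a natural map from $K(R)$. Given an ideal $I\subset R$, we write $K(R,I)$ for the homotopy fiber of $K(R)\to K(R/I)$, and similarly for $KH$. A {\em Milnor square} is a pullback square of algebras $R=R_1\times_{R_3}R_2$ with $R_2\to R_3$ surjective. Since $k$ is a field, tensoring with an algebra preserves Milnor squares. We will use the following standard facts:
\begin{itemize}
\item[(K1)] There are natural pairings $K(R)\wedge K(S)\to K(R\otimes S)$ which are unital, associative and commutative; see \cite[Ch.~IV]{Weibel-book} and \cite{BGT}. Passing to homotopy colimits in the second variable, we obtain compatible natural pairings $K(R)\wedge KH(S)\to KH(R\otimes S)$.
\item[(K2)] If $R\to R'$ maps an ideal $I$ bijectively onto an ideal $I'$, then $K_n(R,I)\to K_n(R',I')$ is an isomorphism for $n\leq0$; see \cite[Ch.~XII]{Bass} and \cite[Ch.~III-IV]{Weibel-book}.
\item[(K3)] The map $KH(R)\to KH(R[t])$ is an equivalence, and $KH$ sends Milnor squares to homotopy cartesian squares; see \cite[\S1-2]{Weibel-KH}.
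\item[(K4)] The map $K(R)\to KH(R)$ is an equivalence when $R$ is right noetherian of finite global dimension. It is a rational equivalence for every $R$ when $\mathrm{char}(k)>0$; see \cite[\S1]{Weibel-KH}.
\end{itemize}

\subsection{The nodal curve}\label{sub:node}
Let $N:=\{f\in k[t]\,|\,f(0)=f(1)\}$ and $I:=t(t-1)k[t]$. Then $I$ is an ideal of both $N$ and $k[t]$, with $N/I=k$ and $k[t]/I=k\times k$. Let $e\in K_0(k\times k)$ be the class of $k\times0$. By (K2), its boundary $\partial e\in K_{-1}(k[t],I)$ comes from a unique class $\widetilde\zeta\in K_{-1}(N,I)$. We denote by $\zeta\in K_{-1}(N)$ the image of $\widetilde\zeta$.
\begin{lemma}\label{lem:node}
For every algebra $B$ and every $n\in\bbZ$, the following map is injective:
$$KH_n(B)\longrightarrow KH_{n-1}(N\otimes B)\,,\qquad b\mapsto\zeta\cdot b\,.$$
\end{lemma}
\begin{proof}
Multiplication by $b$ is induced by a map of spectra $\Sigma^nK(R)\to KH(R\otimes B)$ which is natural in $R$. Hence, it acts on the relative groups and commutes up to sign with the boundary maps.

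Assume that $\zeta\cdot b=0$. Since $N\otimes B\to B$ has a section, the relative group $KH_{n-1}(N\otimes B,I\otimes B)$ injects into $KH_{n-1}(N\otimes B)$. Thus $\widetilde\zeta\cdot b=0$, and consequently $\partial(e\cdot b)=0$ in $KH_{n-1}(B[t],I\otimes B)$. By exactness, $e\cdot b\in KH_n(B\times B)$ comes from a class in $KH_n(B[t])$. The evaluations of this class at $t=0$ and $t=1$ are $b$ and $0$. These agree by (K3), and so $b=0$.
\end{proof}

\subsection{Finite homotopy limits}
The following lemma, based on the usual path algebra construction, is needed only for Theorem~\ref{thm:finite}.
\begin{lemma}\label{lem:holim}
Let $\alpha\mapsto B_\alpha$ be a diagram of algebras indexed by a finite poset $J$. There exists a map of diagrams $B_\alpha\to B'_\alpha$ such that, setting $B:=\lim_\alpha B'_\alpha$, both of the following canonical maps are equivalences for every algebra $R$:
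$$KH(R\otimes B)\longrightarrow\holim_\alpha KH(R\otimes B'_\alpha)\longleftarrow\holim_\alpha KH(R\otimes B_\alpha)\,.$$
\end{lemma}
\begin{proof}
We define $B'_\alpha$ by descending induction. Let $L_\alpha:=\lim_{\beta>\alpha}B'_\beta$, which is the zero algebra when $\alpha$ is maximal, and let $u:B_\alpha\to L_\alpha$ be the canonical map. Set
$$B'_\alpha:=\{(b,f)\in B_\alpha\times L_\alpha[t]\,|\,f(0)=u(b)\}\,.$$
The surjection $B'_\alpha\to L_\alpha$, $(b,f)\mapsto f(1)$, provides the structure maps of the new diagram. The map $B_\alpha\to B'_\alpha$, $b\mapsto(b,u(b))$, is a polynomial homotopy equivalence, with inverse $(b,f)\mapsto b$ and homotopy $(b,f(t))\mapsto(b,f(st))$. By (K3), the right-hand map of the statement is therefore an equivalence.

For the left-hand map, we prove by induction on its cardinality that $KH(R\otimes-)$ sends the limit of $B'$ over any upward closed subset $U\subset J$ to the corresponding homotopy limit. This is clear when $U$ is empty. Otherwise, let $\alpha$ be minimal in $U$. We have a Milnor square
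$$\lim\nolimits_UB'=\big(\lim\nolimits_{U\setminus\{\alpha\}}B'\big)\times_{L_\alpha}B'_\alpha\,,$$
and homotopy limits over $U$ decompose as homotopy pullbacks in the same way. The claim then follows from (K3) and from the induction hypothesis, applied to $U\setminus\{\alpha\}$ and to $\{\beta\,|\,\beta>\alpha\}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:symbols}}\label{sec:symbols}
Given $a\in k^\times=K_1(k)$, set $x_a:=\zeta\cdot\{a\}\in K_0(N)$, and let $A_a$ be the realization of $x_a$. Let $B$ be any algebra, and let $z\in K_n(B)$ be the image of $\{a_1,\ldots,a_n\}$. By (K1), we have
\begin{equation}\label{eq:product}
x_{a_1}\cdots x_{a_n}\cdot[B]=\pm\,\underbrace{\zeta\cdots\zeta}_{n}\cdot\,z\quad\text{in}\quad K_0(N^{\otimes n}\otimes B)\,.
\end{equation}
By Proposition~\ref{prop:realization}, $\Lambda^r\simeq\Lambda^s$ if and only if $r-s$ annihilates the class \eqref{eq:product}. This is certainly the case when $(r-s)z=0$.

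Conversely, assume that $r-s$ annihilates \eqref{eq:product}. Passing to $KH$ and applying Lemma~\ref{lem:node} $n$ times, we find that $(r-s)z$ vanishes in $KH_n(B)$. When $B$ is right noetherian of finite global dimension, (K4) then gives $(r-s)z=0$ in $K_n(B)$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Since $k$ is not algebraic over a finite field, there exists $q\in k^\times$ of infinite order. Let $a:=q^2$. By Theorem~\ref{thm:symbols}, with $n=1$ and $B=k$, the algebra $A_a$ has IBN. We now examine the three tensor products.

The relation $\{q,-q\}=0$ in $K_2(k)$ (see \cite[\S9]{Milnor}) implies that $\{q,q\}=\{q,-1\}$. Therefore,
\begin{equation}\label{eq:square}
\{q^2,q^2\}=4\{q,q\}=4\{q,-1\}=0\,.
\end{equation}
By Theorem~\ref{thm:symbols}, $\Lambda=A_a\otimes A_a$ satisfies $\Lambda\simeq\Lambda^2$.

The algebra $N$ is a one-dimensional noetherian domain. Hence, rank and determinant identify $K_0(N)$ with $\bbZ\oplus\mathrm{Pic}(N)$, and duality acts by $-1$ on the classes of rank zero. The class $x_a$ has rank zero, because $\zeta$ vanishes under $N\to k$. Thus $x_a^\vee=-x_a=x_{a^{-1}}$, and Remark~\ref{rk:op} gives $A_a^\op\simeq A_{a^{-1}}$. Since $\{a,a^{-1}\}=0$ by \eqref{eq:square}, the algebra $\Lambda=A_a\otimes A_a^\op$ satisfies $\Lambda\simeq\Lambda^2$.

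Let $D:=D_a$. The scalar $a=YXY^{-1}X^{-1}$ is a commutator in $D^\times$, and so it vanishes in $K_1(D)$. Hence, $\Lambda=A_a\otimes D$ satisfies $\Lambda\simeq\Lambda^2$ as well.

It remains to achieve finite presentation. Write $A_a$ as a filtered colimit of finitely presented algebras $A^{(j)}$. The three tensor products above are the filtered colimits of $A^{(j)}\otimes A^{(j)}$, of $A^{(j)}\otimes(A^{(j)})^\op$, and of $A^{(j)}\otimes D$. By property (iii) of the Introduction, the three isomorphisms $\Lambda\simeq\Lambda^2$ are defined at a common stage $j$. The algebra $A:=A^{(j)}$ maps to $A_a$, and so it has IBN. \qed

\section{Proof of Theorem~\ref{thm:trace}}
Given an algebra $B$, let $\mathcal N(B)\subset B$ be the set of traces of nilpotent matrices. Block sums and scalar multiples show that $\mathcal N(B)$ is a $k$-subspace. It contains the span $[B,B]$ of all commutators, since for $a,b\in B$ the matrix
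\begin{equation}\label{eq:nilpotent}
\begin{pmatrix}-ba&b\\-aba&ab\end{pmatrix}=\begin{pmatrix}1\\a\end{pmatrix}b\begin{pmatrix}-a&1\end{pmatrix}
\end{equation}
has square zero and trace $ab-ba$.

We replace the node by the cusp $Q:=k[t^2,t^3]=k\times_{k[\epsilon]}k[t]$, where $k[\epsilon]:=k[t]/(t^2)$. Tensoring this Milnor square with $B$, we obtain Milnor's exact sequence \cite[\S3]{Milnor}
\begin{equation}\label{eq:MV}
K_1(B)\oplus K_1(B[t])\longrightarrow K_1(B[\epsilon])\stackrel{\partial_B}{\longrightarrow}K_0(Q\otimes B)\,,
\end{equation}
which is natural in $B$. Let $x:=\partial_k[1+\epsilon]\in K_0(Q)$, and let $A_+$ be the realization of $x$. By naturality, $m\,x\cdot[B]=\partial_B[1+m\epsilon]$ for every $m\in\bbZ$. The image of $K_1(B)$ in \eqref{eq:MV} is contained in that of $K_1(B[t])$. Hence, Proposition~\ref{prop:realization} yields, for $r,s\geq 1$,
\begin{equation}\label{eq:criterion}
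\Lambda^r\simeq\Lambda^s\quad\Longleftrightarrow\quad[1+(r-s)\epsilon]\in\mathrm{Im}\big(K_1(B[t])\to K_1(B[\epsilon])\big)\,.
\end{equation}

The implication (b) $\Rightarrow$ (a) is clear. To prove (c) $\Rightarrow$ (b), let $\nu$ be a nilpotent matrix of trace $1$. Then $1+t\nu$ is invertible over $B[t]$. Since $\epsilon^2=0$, its image $1+\epsilon\nu$ is a product of elementary matrices and of the diagonal matrix with entries $1+\epsilon\nu_{ii}$. Therefore, $[1+\epsilon\nu]=[1+\epsilon\tr(\nu)]=[1+\epsilon]$ in $K_1(B[\epsilon])$, and (b) follows from \eqref{eq:criterion}.

To prove (a) $\Rightarrow$ (c), consider the map
$$\lambda:K_1(B[\epsilon])\longrightarrow B/[B,B]\,,\qquad[g+\epsilon h]\mapsto\tr(g^{-1}h)\,,$$
where $g,h$ are matrices over $B$ with $g$ invertible. It is a well-defined homomorphism because the trace is invariant under conjugation modulo $[B,B]$. By Higman's linearization \cite[Ch.~XII, \S5]{Bass}, the group $K_1(B[t])$ is generated by $K_1(B)$ and by the classes $[1+t\nu]$ with $\nu$ nilpotent. Hence, $\lambda$ maps the image of $K_1(B[t])$ into $\mathcal N(B)/[B,B]$. If $\Lambda$ lacks IBN, then $\Lambda^r\simeq\Lambda^s$ for some $r>s\geq1$, and \eqref{eq:criterion} gives $r-s\in\mathcal N(B)$. As $\mathrm{char}(k)=0$, we conclude that $1\in\mathcal N(B)$.

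Finally, condition (c) fails for $B=k$. Therefore, $A_+$ has IBN. \qed

\section{Proof of Theorem~\ref{thm:finite}}
Let $\mathrm{DM}$ be Voevodsky's category of motives over $k$ with $\bbQ$-coefficients, and let $M(-)$ denote the motive of a smooth scheme or of a motivic space. We write $H^j(X,\bbQ(n)):=\Hom(M(X),\bbQ(n)[j])$. We will use the following facts, for which we refer to \cite[Parts~3-4]{CD}:
\begin{itemize}
\item[(M1)] Since $\mathrm{char}(k)>0$, the category $\mathrm{DM}$ is the rationalization of the stable motivic homotopy category of $k$. The motives of smooth $k$-schemes of finite type and their Tate twists are compact.
\item[(M2)] The ring spectrum $\mathrm{KGL}$ represents the $K$-theory of smooth schemes, together with its products, and $\mathrm{KGL}_\bbQ\simeq\bigoplus_n\bbQ(n)[2n]$ as ring objects. In particular, $K_i(X)_\bbQ\simeq\bigoplus_nH^{2n-i}(X,\bbQ(n))$ for $X$ smooth. Moreover, $H^{2n}(X,\bbQ(n))=CH^n(X)_\bbQ$, and $H^j(X,\bbQ(n))=0$ for $j>2n$.
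\item[(M3)] If $X$ is smooth projective of pure dimension $d$, then $M(X)$ is dualizable, with dual $M(X)^\vee=M(X)(-d)[-2d]$.
\end{itemize}
We argue by contraposition. If (a) or (b) fails, then by (M2) there exist a connected smooth projective $X$, of dimension $d$ say, and a nonzero class
$$x:M(X)\longrightarrow\bbQ(n)[j]$$
such that either $j<2n$, or $j=2n$ and $x$ is numerically trivial. We will produce two algebras with IBN whose tensor product lacks IBN.

\subsection*{A nonzero class which annihilates $x$}
Complete the transpose of $x$ to a distinguished triangle
$$E\stackrel{y}{\longrightarrow}\bbQ(-n)[-j]\stackrel{x^t}{\longrightarrow}M(X)^\vee\longrightarrow E[1]\,.$$
The morphism $x\otimes y:M(X)\otimes E\to\bbQ$ is adjoint to $x^t\circ y$, and so it vanishes.

We claim that $y\neq0$. Otherwise, $x^t$ would have a left inverse, and hence $x$ would have a right inverse
$$x'\in\Hom(\bbQ(n)[j],M(X))\simeq H^{2d-j}(X,\bbQ(d-n))\,.$$
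When $j<2n$, this group is zero. When $j=2n$, $x'$ is an algebraic cycle and $x\circ x'$ is the intersection number of $x$ and $x'$, which is zero. Both cases contradict $x\circ x'=\mathrm{id}$.

\subsection*{From motives to diagrams of affine schemes}
The object $E$ is compact. Regarded as a motivic spectrum, it is the sequential homotopy colimit of the $\mathbb P^1$-desuspensions of the suspension spectra of its spaces $E_l$. Therefore, $E$ is a direct summand of $M(E_l)(-l)[-2l]$ for some $l$.

Every motivic space is the homotopy colimit of a diagram of smooth affine $k$-schemes. This diagram may be indexed by a poset, because every simplicial set receives a cofinal map from the nerve of a poset; see \cite[\S4.2.3]{HTT}. A poset is the filtered union of its finite subposets. Using compactness once again, we find a diagram $\alpha\mapsto Y_\alpha=\mathrm{Spec}(B_\alpha)$ of smooth affine $k$-schemes, indexed by a finite poset, and a split epimorphism
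$$\rho:\big(\hocolim_\alpha M(Y_\alpha)\big)(-l)[-2l]\longrightarrow E\,.$$
The morphism $y\circ\rho$ is nonzero, while $x\otimes(y\circ\rho)=0$. By (M2), we may regard $x$ as a nonzero element of $K_i(X)_\bbQ$, with $i:=2n-j$, and $y\circ\rho$ as a nonzero element
$$y'\in\pi_m\holim_\alpha K(B_\alpha)_\bbQ$$
for some $m\in\bbZ$. Their product vanishes in $\pi_{i+m}\holim_\alpha K(X\times Y_\alpha)_\bbQ$.

\subsection*{From diagrams to algebras}
By Jouanolou's trick (see \cite[\S4]{Weibel-KH}), there is a vector bundle torsor $\mathrm{Spec}(R)\to X$. It induces an isomorphism on $K$-groups, and so we can view $x$ as a nonzero element of $K_i(R)_\bbQ$. Let $B$ be the algebra associated to the diagram $\alpha\mapsto B_\alpha$ by Lemma~\ref{lem:holim}. The equivalences of that lemma commute with multiplication by $x$, by naturality of the pairing (K1). Together with (K4), they turn $y'$ into a nonzero element $y''\in K_m(B)_\bbQ$ such that $x\cdot y''=0$ in $K_{i+m}(R\otimes B)_\bbQ$.

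Next, we move $x$ and $y''$ to degree zero. Multiplication by $\zeta\in K_{-1}(N)$ lowers the degree by one, and it is injective on rational $K$-groups by Lemma~\ref{lem:node} and (K4). Multiplication by $t\in K_1(k[t,t^{-1}])$ raises the degree by one, and it is injective by the fundamental theorem of $K$-theory \cite[Ch.~V, \S8]{Weibel-book}. Both operations preserve the vanishing of the product. After applying them and multiplying by suitable positive integers, we obtain algebras $R_1,R_2$ and classes $x_1\in K_0(R_1)$ and $x_2\in K_0(R_2)$ of infinite order such that $x_1\cdot x_2=0$.

By Proposition~\ref{prop:realization}, the realizations of $x_1$ and $x_2$ have IBN, whereas their tensor product does not. \qed

\section{Proof of Corollaries~\ref{cor:preserve}-\ref{cor:fir}}
\begin{proof}[Proof of Corollary~\ref{cor:preserve}]
The ``if'' parts of (a) and (b) are Examples~\ref{ex:torus} and \ref{ex:Weyl}. If $q$ is not a root of unity, then $A_q$ has IBN. On the other hand, $q$ is a commutator in $T_q^\times$, and so $A_q\otimes T_q$ lacks IBN by Theorem~\ref{thm:symbols}.

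Assume now that $\mathrm{char}(k)=0$. Since $1=yx-xy$ in $W$, the matrix \eqref{eq:nilpotent} and Theorem~\ref{thm:trace} show that $A_+\otimes W$ lacks IBN. This completes (b). For (c), take $S:=A_+[x]$ and $\delta:=d/dx$. The algebra $S$ has IBN because it maps to $A_+$, and $S[y;\delta]=A_+\otimes W$.
\end{proof}
\begin{proof}[Proof of Corollary~\ref{cor:types}]
Let $q:=a^d$, and let $H\subset D_q^\times$ be the group of monomials $cX^iY^j$, with $c\in k^\times$. Its commutator subgroup is $q^\bbZ$. Taking the lowest term of a series, first in $Y$ and then in $X$, defines a group homomorphism $D_q^\times\to H$ which is the identity on $H$. Since $K_1(D_q)$ is the abelianization of $D_q^\times$, the kernel of $k^\times\to K_1(D_q)$ is exactly $q^\bbZ$. Hence, $a$ has order $d$ in $K_1(D_q)$, and we conclude by Theorem~\ref{thm:symbols}.
\end{proof}
\begin{proof}[Proof of Corollary~\ref{cor:powers}]
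Let $q_1,\ldots,q_n\in k$ be algebraically independent over the prime field $k_0$, and let $F:=k_0(q_1,\ldots,q_n)$. The successive residue maps at $q_n=0,\ldots,q_1=0$ send $\{q_1,\ldots,q_n\}\in K_n(F)$ to $\pm1\in K_0(k_0)$. Hence, this symbol has infinite order. Moreover, the kernel of $K_n(F)\to K_n(k)$ is torsion. Indeed, a class in this kernel vanishes over a finitely generated $F$-subalgebra of $k$, hence over a finite extension of $F$, and is then annihilated by the degree of this extension. Setting $a_i:=q_i^2$, we conclude that $\{a_1,\ldots,a_n\}$ has infinite order in $K_n(k)$.

Let $R:=N\times\cdots\times N$, with $n$ factors, and let $A'$ be the realization of $x:=(x_{a_1},\ldots,x_{a_n})\in K_0(R)$. The components of the $m$-th external power of $x$ are the products $x_{a_{i_1}}\cdots x_{a_{i_m}}$. By \S\ref{sec:symbols}, such a product has the same order as $\{a_{i_1},\ldots,a_{i_m}\}\in K_m(k)$. When $m=n$, one of these symbols has infinite order. When $m=n+1$, each of them has a repeated entry, and so it vanishes by \eqref{eq:square} and graded commutativity. By Proposition~\ref{prop:realization}, $(A')^{\otimes n}$ has IBN and $(A')^{\otimes(n+1)}$ does not.

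As in \S\ref{sec:main}, there is a finitely presented algebra $A$ mapping to $A'$ such that $A^{\otimes(n+1)}$ lacks IBN. The claim now follows from property (i) of the Introduction, applied to $A^{\otimes n}\to(A')^{\otimes n}$ and to the homomorphisms $A^{\otimes m}\to A^{\otimes(m+1)}$.
\end{proof}
\begin{proof}[Proof of Corollary~\ref{cor:fir}]
The endofunctor $M_{m+1}(-)$ of the category of algebras has a left adjoint $\mathfrak F$, the {\em matrix reduction functor}. It replaces each generator of a presentation by the entries of a generic matrix, and so it preserves finite presentation. We use Bergman's theorem that $\mathfrak F$ sends every nonzero algebra to an $m$-fir; see \cite{Bergman} and \cite[\S2.11]{Cohn-book}.

Let $A'$ be the algebra of Theorem~\ref{thm:main} and $A:=\mathfrak F(A')$. The diagonal $A'\to M_{m+1}(A')$ corresponds to a homomorphism $A\to A'$. Hence, $A$ has IBN. On the other hand, the unit $A'\to M_{m+1}(A)$ induces homomorphisms from $A'\otimes A'$, $A'\otimes(A')^\op$ and $A'\otimes D$ to matrix algebras over $A\otimes A$, $A\otimes A^\op$ and $A\otimes D$, respectively. By properties (i)-(ii) of the Introduction, none of the latter has IBN.
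\end{proof}

\end{document}
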